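\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\DynFO}{\textsf{DynFO}\xspace}
\newcommand{\Reach}{\textsc{Reach}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{A Short Proof that Reachability is in DynFO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Kulkarni, Mukherjee, Schwentick and Zeume proved that first-order formulas can maintain reachability in directed graphs under edge insertions and deletions, starting from empty auxiliary relations. This article gives a shorter proof. The dynamic program responds to each change with four steps of Gauss--Jordan elimination modulo every small prime, and one inequality shows that this is enough. The proof needs no reductions between queries, no periodic recomputation and no simulation of built-in arithmetic.

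It also shows that auxiliary relations of arity four suffice.
\end{abstract}

\section{Introduction}

When one link of a large network fails, we would like to know which connections survive without exploring the whole network again. Dynamic Complexity asks how weak a language can describe such updates. Its central class \DynFO \cite{PI97} contains the queries whose result can be kept up to date by first-order formulas, which may read and rewrite auxiliary relations.

Patnaik and Immerman conjectured that reachability in directed graphs is such a query. Their conjecture was proved by Datta, Kulkarni, Mukherjee, Schwentick and Zeume.

\begin{theorem}[\cite{DKMSZ18}]\label{thm:main}
$\Reach\in\DynFO$.
\end{theorem}

We give a direct proof in the setting of \cite{DKMSZ18}: graphs and change sequences are arbitrary, the domain carries no order or arithmetic, and all auxiliary relations start empty.

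As in the earlier proofs, reachability is encoded by the inverse of an integer matrix $M$, and all computations are modulo small primes. This approach meets two obstacles. First, $M$ may become singular modulo a prime that is needed again later. Second, a program can only build numbers from the nodes it has seen. New primes therefore become available in the middle of the computation, when $M$ is already too complicated to invert with a formula.

One rule overcomes both obstacles:
\begin{quote}
\emph{After each change, carry out four more steps of Gauss--Jordan elimination for every available prime.}
\end{quote}
The elimination is allowed to remain unfinished. We measure the outstanding work by the \emph{defect}, which is the rank minus the number of finished columns. A change raises the defect by at most two, whether or not $M$ is singular, and each elimination step lowers it until it is zero. It follows that, once $k$ nodes have been seen, the defect for the prime $p$ is at most
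\[
\max\{0,\;2\sqrt p-k\}.
\]
So the elimination is complete for all primes up to $k^2/4$, and these primes determine the query result.

\paragraph{Related work}
Before Theorem~\ref{thm:main}, reachability was known to be maintainable for acyclic graphs \cite{DS95}, for undirected graphs \cite{PI97}, and with majority quantifiers \cite{Hesse03}; see \cite{SVZ20} for a survey. The proofs of the full theorem that we know fall into two groups.
\begin{enumerate}[(1)]
\item The proof in \cite{DKMSZ18} reduces reachability to matrix rank, with one matrix for each pair of nodes, and rank to rank modulo primes. Following Frandsen and Frandsen \cite{FF09}, it restores a reduced row-echelon form after each change. The conference version \cite{DKMSZ15} maintains a suitable basis instead. The resulting program needs built-in arithmetic. This is removed by a separate simulation theorem, which runs overlapping copies of the program on domains of doubly exponentially growing size.
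\item Datta, Mukherjee, Vortmeier and Zeume \cite{DMVZ18}, who also treat larger changes, update inverses by the Sherman--Morrison--Woodbury identity. They discard a prime when the matrix becomes singular. Lost primes are recovered by the muddling technique of \cite{DMSVZ19}, together with an $\mathsf{NC}^2$ algorithm for determinants. To reach \DynFO, this proof needs the same simulation theorem.
\end{enumerate}

Our proof is closest to the first, and most of its ingredients are known. Storing an invertible matrix $X$ along with $XM$ and applying row operations to both comes from \cite{FF09,DKMSZ18}, and having defect zero is a variant of the normal forms in \cite{DKMSZ15,DKMSZ18}. Reachability is read off an inverse over a finite field in \cite{Sankowski04,DMVZ18}. Our matrix $M$ and its relation to reachability appear in work of Chebotarev and Agaev \cite{CA05}. Arithmetic on the nodes seen so far is due to Etessami \cite{Etessami98}. Catching up by doing extra work at each change is a classical idea \cite{Overmars83}, which also underlies the simulations in \cite{DKMSZ18,DMSVZ19}.

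What we add is the observation that the routine which repairs an elimination also initialises it, along with the defect bound that proves this. The simulation theorem, muddling and the reductions then become unnecessary. Beyond basic linear algebra, the only result we use without proof is Chebyshev's bound on the product of primes.

\paragraph{Organisation}
Sections~\ref{sec:prelim} and~\ref{sec:dyn} provide notation and the dynamic setting. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} draws two further consequences from the proof, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

The query \Reach maps a finite directed graph $(V,E)$ to the set of pairs $(s,t)$ such that $t$ is reachable from $s$. We allow paths of length zero.\footnote{If $Q$ is this relation, then $\exists u\,(E(s,u)\wedge Q(u,t))$ defines the variant with non-empty paths.}

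Rows and columns of matrices are indexed by $V$. We write $M[u,v]$ for an entry of $M$, $e_v$ for a unit column vector and $I$ for the identity matrix. The entries of the adjugate $\adj M$ are minors of $M$, up to sign, and over any field in which $\det M\neq0$ we have $M^{-1}=\adj M/\det M$. The \emph{weight} of an integer column is the sum of the absolute values of its entries. By the Leibniz formula, the absolute value of a determinant is at most the product of the column weights.

Chebyshev's bound states that, for some constant $c>0$ and all $x\ge2$, the product of the primes $p\le x$ is at least $2^{cx}$ \cite[Theorem~414]{HW79}. Consequently, for every integer $N\ne0$,
\begin{equation}\label{eq:cheb}
\text{some prime } p\le 2+\tfrac1c\log_2|N| \text{ does not divide } N.
\end{equation}

\section{Dynamic Complexity}\label{sec:dyn}

\subsection{Dynamic programs}

A \emph{dynamic program} runs on a fixed finite domain $V$. It has the input relation $E$ and finitely many auxiliary relations, and all of them are initially empty. A \emph{change} inserts a pair $(a,b)$ into $E$ or deletes it. For either kind of change, each auxiliary relation has a first-order formula that defines its new value from $a$, $b$ and the old relations. A query is in \DynFO if, for some such program, a designated auxiliary relation $Q$ equals the query result after every non-empty sequence of changes, on every domain.

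An update may consist of a fixed number of successive first-order redefinitions, since these can be merged into one by substituting formulas for relation symbols.

\subsection{Arithmetic on activated nodes}

A node is \emph{activated} from the first time it occurs in a change. Throughout, $k$ is the current number of activated nodes. It never decreases, and a change increases it by at most two.

We identify the activated nodes with $0,\dots,k-1$ in order of activation, taking $a$ before $b$ if both are new. A pair $(u,v)$ of activated nodes represents the number $m^2+m+u-v$, where $m=\max\{u,v\}$. Under this standard pairing, the pairs with maximum $m$ represent $m^2,\dots,m^2+2m$. Thus each number below $k^2$ has exactly one representation, which stays the same as $k$ grows.

The next lemma is well known \cite{Etessami98,Immerman99}. We prove it to keep the article self-contained.

\begin{lemma}\label{lem:arith}
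The relations $x\le y$, $x+y=z$ and $xy=z$ on activated nodes can be maintained by a dynamic program. For each fixed integer polynomial $f$, the condition $f(x_1,\dots,x_r)\ge0$ on numbers $x_1,\dots,x_r<k^2$ is first-order definable from them.
\end{lemma}

\begin{proof}
A node $v$ is activated if and only if $v\le v$. New nodes are appended to the order one at a time, and each time the two tables are extended as follows. Sums with a summand $0$ and products with a factor $0$ or $1$ are immediate. In all other cases, $x+y=z$ holds if and only if $x+(y-1)=z-1$ is in the old table, and $xy=z$ holds if and only if the old table has a product $w=x(y-1)$ with $w+x=z$.

For the second claim, substitute the pairing into $f$, distinguishing which component of each pair is larger. After moving negative terms to the other side, we have to compare two fixed expressions built from activated nodes, $0$, $1$, $+$ and $\times$. For $k\le4$ the answers can be listed. Otherwise use the definable base $\beta=\lfloor\sqrt{k-1}\rfloor\ge2$. Each node has at most four digits, which are obtained by division with remainder. The school methods evaluate and compare the expressions with a bounded number of operations on digits. Every intermediate result is at most $(\beta-1)^2+2(\beta-1)<k$, so it can be looked up in the tables.
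\end{proof}

In particular, formulas can recognise the primes $p<k^2$ and compute in the fields $\Z_p$. For residues $x,y,z$, the equation $xy=z$ holds in $\Z_p$ if and only if $xy=qp+z$ for some $q<p$. Addition is analogous, and subtraction and division are defined by the same equations.

\section{Reachability is in DynFO}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}[(1)]
\item Every reachable pair shows up in the inverse of a matrix $M$ modulo some small prime.
\item An elimination step lowers the defect, and changing a column raises it by at most two.
\item With four steps per change, all small primes have defect zero.
\end{enumerate}

\subsection{From Reachability to Inverses mod $p$}

Let $A$ be the adjacency matrix of the current graph and $d(v)$ the in-degree of $v$, both ignoring loops. Let $D$ be the diagonal matrix with $D[v,v]=1+d(v)$, and put
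\[
M=D-A.
\]
The entries of $M$ do not depend on $k$ or $|V|$, and the empty graph has $M=I$. A change that adds $\varepsilon\in\{-1,0,1\}$ to $A[a,b]$ adds $\varepsilon(e_b-e_a)$ to column $b$ of $M$ and leaves the other columns alone.

Call a prime $p$ a \emph{witness} for $(s,t)$ if $M$ has an inverse over $\Z_p$ whose entry at $(s,t)$ is non-zero.

\begin{lemma}\label{lem:witness}
There is a constant $C$ such that the following are equivalent whenever $k\ge1$:
\begin{enumerate}[(i)]
\item $t$ is reachable from $s$;
\item $(s,t)$ has a witness;
\item $(s,t)$ has a witness $p\le Ck\log_2(2k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $P=AD^{-1}$ is non-negative, and its column sums are less than $1$. Hence $M=(I-P)D$ is invertible over the reals, with
\[
M^{-1}=D^{-1}(I+P+P^2+\cdots).
\]
All terms are non-negative, and $P^\ell[s,t]>0$ exactly if there is a walk of length $\ell$ from $s$ to $t$. So (i) holds if and only if the integer
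\[
N=\det M\cdot(\adj M)[s,t]
\]
is non-zero. The witnesses for $(s,t)$ are precisely the primes that do not divide $N$. Thus (i) and (ii) are equivalent.

A column of $M$ has weight less than $2k$ if its node is activated, and weight $1$ otherwise. Therefore every minor has absolute value at most $(2k)^k$, and $|N|\le(2k)^{2k}$. The equivalence with (iii) follows from~\eqref{eq:cheb}.
\end{proof}

\subsection{Elimination and Its Defect}

Let $X$ and $Y$ be square matrices over a field. Column $j$ of $Y$ is \emph{clean} if it equals $e_j$. The \emph{defect} of $Y$ is
\[
\delta(Y)=\rank Y-(\text{number of clean columns of }Y).
\]
It is non-negative, because clean columns are linearly independent. An invertible matrix of defect zero is the identity.

A \emph{pivot} is a pair $(i,j)$ such that $Y[i,j]\ne0$ and column $i$ is not clean. Then column $j$ is not clean either: if it were, $Y[i,j]\neq0$ would force $i=j$. An \emph{elimination step} on $(X,Y)$ does nothing if there is no pivot. Otherwise it takes a pivot $(i,j)$, swaps rows $i$ and $j$, scales row $j$, and subtracts multiples of that row from the others so that column $j$ of $Y$ becomes clean. The same row operations are applied to both matrices. Explicitly, let $\tau$ be the permutation that exchanges $i$ and $j$ (the identity if $i=j$). Each $Z\in\{X,Y\}$ is replaced by $Z'$, where
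\begin{equation}\label{eq:step}
\begin{aligned}
Z'[j,v]&=Z[i,v]\,/\,Y[i,j],\\
Z'[u,v]&=Z[\tau(u),v]-Y[\tau(u),j]\cdot Z'[j,v]\qquad(u\ne j).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:defect}\leavevmode
\begin{enumerate}[(a)]
\item An elimination step keeps clean columns clean, and its result satisfies $\delta(Y')\le\max\{0,\delta(Y)-1\}$.
\item Replacing one column of $Y$ raises the defect by at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If there is no pivot, then column $i$ is clean for every non-zero row $i$. The rank is then at most the number of clean columns, so $\delta(Y)=0$. A step with pivot $(i,j)$ preserves the rank, and its row operations fix every $e_\ell$ with $\ell\notin\{i,j\}$. Since columns $i$ and $j$ were not clean, no clean column is lost, and column $j$ is gained.

(b) The rank grows by at most one, and at most one clean column is lost.
\end{proof}

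\subsection{Maintaining Reachability in DynFO}

Fix a positive integer $k_0$ such that $Ck\log_2(2k)\le k^2/4$ for all $k\ge k_0$. We describe the program as if it kept two matrices $X_p,Y_p$ over $\Z_p$ for \emph{every} prime $p$; only those with $p<k^2$ will have to be stored. Initially $X_p=Y_p=I$. When a change adds $\varepsilon$ to $A[a,b]$, the program proceeds as follows.

\begin{enumerate}[(1)]
\item Activate $a$ and $b$ if they are new.
\item For every prime $p$, add $\varepsilon(X_pe_b-X_pe_a)$ to column $b$ of $Y_p$.
\item For every prime $p<k^2$, apply four elimination steps to $(X_p,Y_p)$, each time with the lexicographically first pivot.
\item Put $(s,t)$ into $Q$ if and only if there is a path from $s$ to $t$ with fewer than $k_0$ edges, or some prime $p<k^2$ has $Y_p=I$ and $X_p[s,t]\ne0$.
\end{enumerate}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:inv}
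Step (3) is well defined. Initially and after each change, the following hold for every prime $p$:
\begin{enumerate}[(a)]
\item $X_p$ is invertible and $Y_p=X_pM$ over $\Z_p$;
\item column $v$ of $Y_p$ is clean for every node $v$ that is not activated;
\item $\delta(Y_p)\le\max\{0,\,2\sqrt p-k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially all matrices are $I$, and the claims hold. Consider a change.

Step (2) adds to $Y_p$ exactly $X_p$ times the change of $M$. Step (3) multiplies $X_p$ and $Y_p$ from the left by the same invertible matrix. This gives (a).

Step (2) only touches the column of the activated node $b$, and elimination keeps clean columns clean. So (b) holds throughout the update. Hence both components of any pivot are activated, and the pivots can be ordered lexicographically.

For (c), suppose first that $k\le\sqrt p$. By (b), at most $k$ columns are not clean, so $\delta(Y_p)\le k\le2\sqrt p-k$. If $k>\sqrt p$, then Step (3) applies to $p$. Let $\delta^-$ and $k^-\ge k-2$ be the defect and the number of activated nodes before the change. Lemma~\ref{lem:defect} and the induction hypothesis give
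\begin{align*}
\delta(Y_p)&\le\max\{0,\,\delta^-+2-4\}\\
&\le\max\{0,\,2\sqrt p-k^--2\}\le\max\{0,\,2\sqrt p-k\}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
We first show that $Q$ is correct. If $Y_p=I$ and $X_p[s,t]\ne0$, then $X_p$ is the inverse of $M$ over $\Z_p$. So $p$ is a witness, and $t$ is reachable from $s$ by Lemma~\ref{lem:witness}. Thus $Q$ contains only reachable pairs.

Conversely, let $t$ be reachable from $s$. If $k<k_0$, a shortest path has fewer than $k_0$ edges. Otherwise Lemma~\ref{lem:witness} provides a witness $p\le k^2/4$. By Lemma~\ref{lem:inv}, the matrix $Y_p=X_pM$ is invertible and has defect zero. Hence $Y_p=I$, and $X_p$ is the inverse of $M$ over $\Z_p$, so $X_p[s,t]\ne0$. In both cases $(s,t)\in Q$.

It remains to express the program in first-order logic. Besides $Q$ and the relations of Lemma~\ref{lem:arith}, it stores the following.
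\begin{itemize}
\item The pairs $(v,d(v))$ for activated $v$, where $d(v)<k$. A degree is set to $0$ on activation, and each change adds $\varepsilon$ to $d(b)$.
\item The tuples $(p,u,v,X_p[u,v])$ and $(p,u,v,Y_p[u,v])$ for primes $p<k^2$ and $u,v\in V$. Numbers are pairs of nodes, so these form two relations of arity six.
\end{itemize}
At the start $k=0$, and so all relations are empty, as required.

Step (1) is Lemma~\ref{lem:arith}. In Step (2), a prime $p<k^2$ without stored tuples has never taken part in Step (3). Its matrices after Step (2) are therefore $X_p=I$ and $Y_p=M\bmod p$, which are definable from the updated $E$ and $d$. For the other primes $p<k^2$, each new entry depends on at most three old ones.

In Step (3), clean columns and the first pivot are first-order definable, and \eqref{eq:step} gives each new entry by at most three field operations. The prime is a free variable of these formulas, so all primes are handled at once. Step (4) is first-order because $k_0$ is a constant. An update is thus a fixed number of first-order redefinitions.
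\end{proof}

The program never computes a rank or a defect, and it never tests whether $M$ is singular. The following example shows how it passes through a singular matrix.

\begin{example}
Let $V=\{0,1\}$ and $p=2$. After the insertion of $(0,1)$ we have $X_2=I$ and $Y_2=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$. There is no pivot, so Step (3) does nothing. If $(1,0)$ is inserted next, Step (2) yields $Y_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. One elimination step swaps the two rows. Now $Y_2=I$, and $X_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ shows that each node is reachable from the other.
\end{example}

\section{Some Applications}\label{sec:appl}

The conclusion of \cite{DKMSZ18} asks whether auxiliary relations of small arity suffice for reachability. The program above has arity six, and a tighter encoding lowers this.

\begin{corollary}
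\Reach can be maintained in \DynFO with auxiliary relations of arity at most four.
\end{corollary}

\begin{proof}
Replace the condition $p<k^2$ throughout the program by $2p^{3/4}<k$, that is, $16p^3<k^4$. The proof of Lemma~\ref{lem:inv} goes through with $2p^{3/4}$ in place of $\sqrt p$. So all primes up to $(k/4)^{4/3}$ have defect zero, and by Lemma~\ref{lem:witness} this suffices once $k_0$ is enlarged.

Write residues modulo $p$ with two digits in base $q=\lceil\sqrt p\,\rceil$, and encode $p$ together with a digit $r$ as $pq+r$. The encoding is definable by Lemma~\ref{lem:arith}. It is injective because $r<q$ and $q$ is non-decreasing in $p$. Since $pq+r<(p+1)q\le4p^{3/2}<k^2$, each code is a pair of nodes. One relation of arity four for each of the two digit positions stores all $X_p$, and two more store all $Y_p$.
\end{proof}

The theorem on matrix rank from \cite{DKMSZ18} is no longer needed for reachability, but it also follows from Lemma~\ref{lem:defect}. Here the domain is $\{0,\dots,m\}$, and its order and arithmetic are part of the input.

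\begin{corollary}[\cite{DKMSZ18}]
The rank of an initially zero integer $(m\times m)$-matrix $B$ with entries of absolute value at most $m$ can be maintained in \DynFO under changes of single entries.
\end{corollary}

\begin{proof}
For all primes $p\le m^2$ keep an invertible $X_p$ and $Y_p=X_pB$, beginning with the definable values $I$ and $0$. When $\gamma$ is added to $B[a,b]$, add $\gamma X_pe_a$ to column $b$ of $Y_p$ and apply two elimination steps. By Lemma~\ref{lem:defect} the defect returns to zero, so the rank of $B$ over $\Z_p$ is the number of clean columns. A counter can track this number, since a step with pivot $(i,j)$ changes the status of columns $i$ and $j$ only.

Minors of $B$ have absolute value at most $m^{2m}$. By \eqref{eq:cheb}, for large $m$ the rank of $B$ is therefore the largest of the counters. For the finitely many remaining $m$, the answers can be listed in the formula.
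\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Reachability can be maintained by running Gauss--Jordan elimination slightly faster than the changes can undo it. The same four steps process a change, recover from a singular matrix and bring a new prime up to date.

The proof still depends on finite fields, and it would be interesting to have a program whose auxiliary relations are purely graph-theoretic. We also do not know whether arity two or three suffices.

\end{document}
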